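\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,mathrsfs,amsthm,indentfirst,txfonts,anysize}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\qq}{{p'(\cdot)}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[2]{\left\langle #1\right\rangle_{#2}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf\Large The Critical Dimension for Scalar Testing\\
of Matrix Muckenhoupt Weights
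\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 42B25; Secondary 42B20, 42B35, 47A56, 15A18.\endgraf
{\it Key words and phrases}. matrix weight, scalar test, reducing operator,
singular value, $\alpha$-convexification maximal operator,
variable Lebesgue space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract:}\quad
If $W$ is an $m\times m$ matrix $\A_p$ weight, then the scalar weights $|Wz|$
and $|W^{-1}z|$ satisfy Muckenhoupt conditions uniformly in the vector $z$.
For real weights and $p=2$, Lauzon and Treil proved that the converse is true
when $m=2$ and false when $m\ge6$. In this article, we prove that, for $p=2$,
the converse is true exactly when $m\le5$ in the real case and exactly when
$m\le3$ in the complex case. More generally, we find the critical dimension
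for every $p\in(1,\infty)$, for log-H\"older continuous variable exponents,
and for tests on subspaces of any given dimension. For constant exponents, we
also determine when the matrix characteristic depends polynomially on the
tests and when it depends exponentially on them. The proof averages the tests
over all directions, which controls small powers or logarithms of intermediate
singular values. Applying the same estimate, we obtain the optimal $\alpha$
for which a test on $W$ alone implies the boundedness of the
$\alpha$-convexification maximal operator.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Matrix Muckenhoupt weights describe the spaces of vector-valued functions on
which singular integrals are bounded. For the Hilbert transform this was
proved by Treil and Volberg \cite{tv97} when $p=2$, and by Nazarov and Treil
\cite{nt96} and Volberg \cite{v97} when $p\in(1,\infty)$. Christ and Goldberg
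\cite{cg01,g03} found the corresponding maximal operator. The theory was
carried over to variable Lebesgue spaces by Cruz-Uribe and Penrod \cite{cp23}
and by Nieraeth and Penrod \cite{np25}, and the sharp bounds for singular
integrals are now known; see \cite{dptv24,jqwx26,byy26}.

A basic question is whether the matrix condition can be checked one direction
at a time. If $V$ is an $m\times m$ matrix $A_2$ weight, then
\begin{equation}\label{scalar}
(Vz,z)\in A_2\quad\text{and}\quad(V^{-1}z,z)\in A_2
\quad\text{uniformly in }z\ne0,
\end{equation}
and similar facts hold for other exponents; see \cite{g03,cp24}. In 2007,
Lauzon and Treil \cite{lt07} studied the converse. For real weights they proved
that \eqref{scalar} implies $V\in A_2$ when $m=2$ and does not when $m\ge6$.
They also showed that, for any exponent and dimension, the scalar conditions
suffice if they are supplemented by a weak matrix condition, called $A_{0,0}$.
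Their results leave the dimensions $3$, $4$, and $5$ undecided. To the best of
our knowledge these cases have remained open, and the critical dimension has
not been known for any $p\in(1,\infty)$. For a different sufficient condition
of scalar type, see Nielsen and Rasmussen \cite{nr18}.

A second line of work concerns the larger classes $\A_{p,\infty}$ of Volberg
\cite{v97}; see also Bu et al.\ \cite{bhyy23}. Let $A_Q$ be a reducing operator
of a weight $W$ on a cube $Q$. For these classes one asks only for bounded
averages of $\log_+\|A_QW^{-1}\|$, or equivalently of a small power of
$\|A_QW^{-1}\|$. Yang et al.\ \cite{yyz} showed that this weak information is
enough to bound a maximal operator, provided that the usual average is replaced
by an $L^\alpha$ average with small $\alpha$. They called the result the
$\alpha$-convexification maximal operator.

The purpose of this article is to settle the problem of Lauzon and Treil. Let
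$\kappa:=1$ for real weights and $\kappa:=2$ for complex weights. We prove that
the restrictions of $W$ and $W^{-1}$ to $d$-dimensional subspaces decide
whether $W\in\A_p$ if and only if
\begin{equation}\label{intro}
m\le 2d-1+\left\lfloor\frac p\kappa\right\rfloor
+\left\lfloor\frac{p'}\kappa\right\rfloor.
\end{equation}
Taking $d=1$ and $p=2$, we see that \emph{\eqref{scalar} characterizes matrix
$A_2$ exactly for $m\le5$ in the real case and exactly for $m\le3$ in the
complex case}. For a log-H\"older continuous exponent, the criterion is that
\eqref{intro} hold at every point. For constant exponents, we also show that
a test on $W$ alone yields the $L^p$ boundedness of the
$\alpha$-convexification maximal operator up to $\alpha=1-\kappa(m-d)/p'$,
and that this value is optimal.

The difficulty is that $W(y)A_Q^{-1}$ may be very small in a direction which
moves with $y$, so that no fixed vector detects it. Our approach
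is to give up the natural exponent $p'$ and to work with
a small power, or the logarithm, of the normalized weight. In
\cite[Section 2]{yyz} something similar
is done for the least singular value of $WA_Q^{-1}$. We do it for the
intermediate singular values as well, since this is the information which
survives when a test is averaged over all directions. Each additional singular
value lowers the exponent by $\kappa$, and a logarithm remains when the
exponent reaches zero. The estimates for $W$ and for $W^{-1}$ then produce two
subspaces which, under \eqref{intro}, are too large to have trivial
intersection. A common vector bounds the gap between two consecutive singular
values of the product of the reducing operators.

The remainder of this article is arranged as follows.

In Section \ref{s2}, we define the tests and express them through reducing
operators.

In Section \ref{s3}, we determine the critical dimension (see Theorem
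\ref{main}) and the growth of the matrix characteristic below it (see Theorem
\ref{growth}). The upper estimates are proved in Subsection \ref{s31} and the
counterexamples are constructed in Subsection \ref{s32}.

In Section \ref{s4}, we find the optimal convexification exponent (see Theorem
\ref{alpha}) and deduce a scalar criterion for the boundedness of
Calder\'on--Zygmund operators (see Corollary \ref{cz}).

Finally, we fix some notation. The field $\F$ is $\R$ or $\mathbb C$, and
$\kappa:=\dim_\R\F$. Dimensions of subspaces are taken over $\F$. Cubes have
edges parallel to the axes, $\ell(Q)$ is the edge length of $Q$, and
$\fint_Q:=|Q|^{-1}\int_Q$. We write $|x|_\infty:=\max_i|x_i|$ for $x\in\R^n$.
The operator norm is $\|\cdot\|$, and $s_1(T)\ge s_2(T)\ge\cdots$ are the
singular values of $T$. The symbols $\lesssim$ and $\sim$ hide constants which,
unless we say otherwise, depend only on the dimensions and the exponents.

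\section{Matrix $\A_\pp$ Weights and Their Restrictions}\label{s2}

In this section, we introduce the testing constants. A reader interested only
in constant exponents may take $\pp\equiv p$ throughout.

Let $\mathcal P^{\log}$ be the set of all $p:\R^n\to(1,\infty)$ such that
$p_-:=\inf p>1$, $p_+:=\sup p<\infty$, and, for some constants $C$ and
$p_\infty$ and all $x\ne y$,
$$
|p(x)-p(y)|\le\frac C{\log(e+|x-y|^{-1})}
\quad\text{and}\quad|p(x)-p_\infty|\le\frac C{\log(e+|x|)}.
$$
This class is invariant under translations and under passing to the conjugate
exponent $\qq$. The norm $\|f\|_{L^\pp}$ is characterized by the property that,
for $t>0$, $\|f\|_{L^\pp}\le t$ if and only if
$\int(|f(x)|/t)^{p(x)}\,dx\le1$. For any cube $Q$, let
$$
\av f{\pp,Q}:=\frac{\|f\one_Q\|_{L^\pp}}{\|\one_Q\|_{L^\pp}}.
$$
For a constant $s\in(0,\infty)$, we write
$\av f{s,Q}:=(\fint_Q|f|^s)^{1/s}$. The following facts are standard; see
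\cite[Section 4.5]{dhhr} and \cite[Lemmas 2.4 and 2.6]{yyz}.

\begin{lemma}\label{var}
Let $\pp\in\mathcal P^{\log}$ and let $Q$ be a cube. Then
$\fint_Q|f|\lesssim\av f{\pp,Q}$ for any measurable $f$. If $|Q|\le1$, then
$\|\one_Q\|_{L^\pp}^{p(x)}\sim|Q|$ for any $x\in Q$.
\end{lemma}

A \emph{matrix weight} is a measurable function $W:\R^n\to\F^{m\times m}$ which
is positive definite almost everywhere. Weights act as multipliers, so the
weighted norm of $f$ is $\|\,|Wf|\,\|_{L^\pp}$.

\begin{definition}
Let $\pp\in\mathcal P^{\log}$ and let $W$ be a matrix weight. For any nonzero
subspace $F\subset\F^m$, let
$$
\mathcal K_{W,F}(x,y):=\sup_{z\in F\setminus\{0\}}\frac{|W(x)z|}{|W(y)z|}
\quad\text{and}\quad
[W]_{\pp,F}:=\sup_Q\av{y\mapsto\av{\mathcal K_{W,F}(\cdot,y)}{\pp,Q}}{\qq,Q}.
$$
For any $d\in\{1,\dots,m\}$, let
$$
[W]^{(d)}_\pp:=\sup_{\dim F=d}[W]_{\pp,F}
\quad\text{and}\quad
\mathcal T_d(W):=\max\left\{[W]^{(d)}_\pp,\ [W^{-1}]^{(d)}_\qq\right\}.
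$$
We write $W\in\A_\pp$ if $[W]_\pp:=[W]^{(m)}_\pp<\infty$.
\end{definition}

\begin{remark}
\begin{itemize}
\item[(i)] For $F=\F^m$, the kernel is $\|W(x)W^{-1}(y)\|$. By Lemma
\ref{red}(iii) below, $\A_\pp$ is the class of \cite{cp23,np25}. For constant
$p$, $W\in\A_p$ means that $W^p$ is a matrix $A_p$ weight in the sense of
\cite{g03,r03}.
\item[(ii)] We have
$[W]^{(1)}_\pp=\sup_{z\ne0}\sup_Q\av{|Wz|}{\pp,Q}\av{|Wz|^{-1}}{\qq,Q}$.
Thus, for $p=2$, the condition $\mathcal T_1(W)<\infty$ is \eqref{scalar} with
$V:=W^2$.
\item[(iii)] The quantity $[W]_{\pp,F}$ increases with $F$. If
$[W]^{(d)}_\pp<\infty$ for some $d$, then $\|W\|\in L^\pp_{\rm loc}$.
\end{itemize}
\end{remark}

If $\|W\|\in L^\pp_{\rm loc}$, then $z\mapsto\av{|Wz|}{\pp,Q}$ is a norm on
$\F^m$. By John's theorem, there is a positive definite matrix $A_Q$, called a
\emph{reducing operator}, such that $|A_Qz|\sim\av{|Wz|}{\pp,Q}$ for all $z$.
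When $\|W^{-1}\|\in L^\qq_{\rm loc}$, we denote by $B_Q$ a reducing operator
for $W^{-1}$ and $\qq$.

\begin{lemma}\label{red}
Let $\pp\in\mathcal P^{\log}$ and let $W$ be a matrix weight with
$\|W\|\in L^\pp_{\rm loc}$.
\begin{itemize}
\item[\rm(i)] For any matrix $S$ with $m$ rows and at most $m$ columns,
$\av{\|WS\|}{\pp,Q}\sim\|A_QS\|$.
\item[\rm(ii)] For any nonzero subspace $F$,
$$
[W]_{\pp,F}\sim\sup_Q
\av{\sup_{z\in F\setminus\{0\}}\frac{|A_Qz|}{|W(\cdot)z|}}{\qq,Q}.
$$
\item[\rm(iii)] $W\in\A_\pp$ if and only if $\|W^{-1}\|\in L^\qq_{\rm loc}$ and
$\sup_Q\|A_QB_Q\|<\infty$. In this case,
$[W]_\pp\sim\sup_Q\|A_QB_Q\|\sim[W^{-1}]_\qq$, and hence
$\mathcal T_d(W)\lesssim[W]_\pp$ for any $d$.
\end{itemize}
\end{lemma}

\begin{proof}
The norm of a matrix is comparable to the sum of the lengths of its columns,
which gives (i). To prove (ii), fix $y$ and let the columns of $S$ be a basis of
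$F$ which is orthonormal for the norm $|W(y)\cdot|$. Then
$\mathcal K_{W,F}(x,y)=\|W(x)S\|$, and the inner supremum in (ii) equals
$\|A_QS\|$ at $y$. Thus (ii) follows from (i). For $F=\F^m$, this supremum is
$\|A_QW^{-1}(y)\|=\|W^{-1}(y)A_Q\|$. Applying (i) to $W^{-1}$ and using
$\|B_QA_Q\|=\|A_QB_Q\|$, we obtain (iii).
\end{proof}

\section{The Critical Dimension}\label{s3}

In this section, we decide when the last estimate of Lemma \ref{red}(iii) has
a converse. The main result is the following.

\begin{theorem}\label{main}
Let $\pp\in\mathcal P^{\log}$ and $1\le d\le m$. Then the following statements
are equivalent.
\begin{itemize}
\item[\rm(i)] Every matrix weight $W:\R^n\to\F^{m\times m}$ with
$\mathcal T_d(W)<\infty$ belongs to $\A_\pp$.
\item[\rm(ii)] For any $x\in\R^n$,
\begin{equation}\label{crit}
m\le2d-1+\left\lfloor\frac{p(x)}\kappa\right\rfloor
+\left\lfloor\frac{p'(x)}\kappa\right\rfloor.
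\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] For $\F=\R$, $p=2$, and $d=1$, the cases $m=2$ and $m\ge6$ are due
to Lauzon and Treil \cite{lt07}. Theorem \ref{main} gives an affirmative answer
in all three remaining dimensions.
\item[(ii)] For constant $p>2$, scalar tests suffice exactly when
$m\le\lfloor p\rfloor+2$ in the real case and $m\le\lfloor p/2\rfloor+1$ in the
complex case. For $p<2$, replace $p$ by $p'$.
\end{itemize}
\end{remark}

For a constant exponent $p$ and $K\ge2$, let
$\Psi(K):=\sup\{[W]_p:\ \mathcal T_d(W)\le K\}$, where $W$ runs over all
$m\times m$ matrix weights over $\F$. Below the critical dimension there are two
kinds of growth.

\begin{theorem}\label{growth}
Let $p\in(1,\infty)$, $1\le d\le m$, $a:=p'/\kappa$, and $b:=p/\kappa$.
\begin{itemize}
\item[\rm(i)] If $m\le2d-3+\lceil a\rceil+\lceil b\rceil$, then
$\Psi(K)\le K^C$ for some constant $C$.
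\item[\rm(ii)] If $2d-2+\lceil a\rceil+\lceil b\rceil\le m\le
2d-1+\lfloor a\rfloor+\lfloor b\rfloor$, then
$\log\Psi(K)\sim K^{\max\{p,p'\}}$ for all large $K$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $t$ bound the classical $A_2$ characteristics in \eqref{scalar}. For real
weights, the largest possible matrix characteristic grows polynomially in $t$
if $m\le3$ and exponentially in $t$ if $m\in\{4,5\}$. For complex weights, the
growth is exponential if $m\in\{2,3\}$. We do not determine the best power in
Theorem \ref{growth}(i).
\end{remark}

\subsection{Upper Estimates}\label{s31}

For an injective linear map $T$ and a nonzero subspace $F$ of its domain, let
$$
\sigma(T,F):=\min\{|Tz|:\ z\in F,\ |z|=1\}.
$$
A \emph{random $d$-dimensional subspace} of $\F^r$ is the span of $d$
independent standard Gaussian vectors, and $\E$ denotes the expectation. The
first lemma describes what such a subspace sees of the singular values of $T$.

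\begin{lemma}\label{average}
Let $1\le d\le k\le r$, $\nu:=\kappa(k-d)$, and $q>0$ with $q\ge\nu$. Let
$T:\F^r\to\F^m$ be injective with $\|T\|\le M$, and let $F$ be a random
$d$-dimensional subspace of $\F^r$. Then
$$
\E\left[\sigma(T,F)^{-q}\right]\gtrsim
\begin{cases}
M^{-\nu}s_k(T)^{-(q-\nu)}&\text{if }\nu<q,\\
M^{-q}\log\left(2M/s_k(T)\right)&\text{if }\nu=q.
\end{cases}
$$
\end{lemma}

\begin{proof}
Write $s:=s_k(T)$. There is a subspace $Y\subset\F^r$ of dimension $r-k+1$ on
which $|Tv|\le s|v|$. Let $F$ be spanned by the Gaussian vectors
$g_1,\dots,g_d$, and let $F_0$ be the span of the first $d-1$ of them. Almost
surely, $H:=Y+F_0$ has dimension $r-k+d$. Condition on $F_0$, and let $\xi$ and
$\eta$ be the orthogonal projections of $g_d$ onto $H^\perp$ and
$H\cap F_0^\perp$. These are independent standard Gaussian vectors, of
dimensions $k-d$ and $r-k+1\ge1$.

Choose $v\in Y$ with $\eta-v\in F_0$. Since $\eta\perp F_0$, we have
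$|v|\ge|\eta|$. The vector $z:=\xi+v$ differs from $g_d$ by an element of
$F_0$, so $z\in F$. Moreover, $|z|\ge|v|$ and $|Tz|\le M|\xi|+s|v|$. Hence
$$
\sigma(T,F)\le M\frac{|\xi|}{|\eta|}+s.
$$
If $\nu=0$, then $\xi=0$ and we are done. Otherwise, restricting to the event
$|\xi|\le1\le|\eta|$, we obtain
$$
\E\left[\sigma(T,F)^{-q}\right]\gtrsim\int_0^1\frac{t^{\nu-1}}{(Mt+s)^q}\,dt.
$$
The interval $(0,s/M)$ gives the first bound. If $\nu=q$, the interval $(s/M,1)$
contributes a further multiple of $M^{-q}\log(M/s)$, which gives the second.
\end{proof}

The second lemma is the place where the dimension is used. Let
$E_r\subset\F^m$ be the span of the first $r$ coordinate vectors.

\begin{lemma}\label{gap}
Let $D:=\operatorname{diag}(b_1,\dots,b_m)$ with $b_1\ge\cdots\ge b_m>0$, and
put $b_{m+1}:=0$. Let $U,V\in\F^{m\times m}$ satisfy $V^*U=D^{-1}$ and
$\|U\|,\|V\|\le M$. Suppose that $X,Y\subset E_r$ are subspaces with
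$\dim X+\dim Y>r$ such that, for some $\varepsilon>0$,
$$
|Uz|\ge\varepsilon|z|\ \ \text{on }X\quad\text{and}\quad
|Vv|\ge\varepsilon|v|\ \ \text{on }Y.
$$
Then $b_r\le\varepsilon^{-2}(1+M^2b_{r+1})$.
\end{lemma}

\begin{proof}
Both $U$ and $V$ are invertible, so the dimensions of $U(X\oplus E_r^\perp)$
and $V(Y)$ add up to more than $m$. Hence there is a unit vector
$$
w=U(z+z')=Vv\quad\text{with }z\in X,\ z'\in E_r^\perp,\ v\in Y.
$$
We have $V^*w=D^{-1}z+D^{-1}z'$, and the two terms are orthogonal. Therefore
$|D^{-1}z'|\le M$ and $|z'|\le Mb_{r+1}$. It follows that
$\varepsilon|z|\le|w-Uz'|\le1+M^2b_{r+1}$. Also, $\varepsilon|v|\le1$. Since
$v\perp D^{-1}z'$,
$$
1=(w,Vv)=(D^{-1}z,v)\le\frac{|z||v|}{b_r}
\le\frac{1+M^2b_{r+1}}{\varepsilon^2b_r},
$$
which is the assertion.
\end{proof}

We now combine the two lemmas.

\begin{proposition}\label{upper}
Let $\pp\in\mathcal P^{\log}$ and $P:=\max\{p_+,(p')_+\}$. Suppose that, for any
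$y\in\R^n$, there are integers $k_1,k_2\ge d$ such that
\begin{equation}\label{kk}
k_1+k_2>m,\quad\kappa(k_1-d)\le p'(y),\quad\text{and}\quad\kappa(k_2-d)\le p(y).
\end{equation}
If $K\ge2$ and $\mathcal T_d(W)\le K$, then $[W]_\pp\le\exp(CK^P)$. If $p$ is
constant and all inequalities in \eqref{kk} are strict, then $[W]_p\le K^C$.
\end{proposition}

\begin{proof}
Fix a cube $Q$ and a singular value decomposition $A_QB_Q=O_1DO_2^*$, where
$O_1,O_2$ are unitary and $D$ is as in Lemma \ref{gap}. By Lemma
\ref{red}(iii), we have to estimate $b_1$. Let
$$
U(y):=W(y)A_Q^{-1}O_1\quad\text{and}\quad V(y):=W^{-1}(y)B_Q^{-1}O_2.
$$
Then $V(y)^*U(y)=O_2^*(A_QB_Q)^{-1}O_1=D^{-1}$. By Lemma \ref{red}(i),
\begin{equation}\label{size}
\av{\|U\|}{\pp,Q}+\av{\|V\|}{\qq,Q}\lesssim1.
\end{equation}
Let $F$ be a subspace with $1\le\dim F\le d$. Lemma \ref{red}(ii), applied to $W$
on $A_Q^{-1}O_1F$ and to $W^{-1}$ on $B_Q^{-1}O_2F$, shows that
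\begin{equation}\label{test}
\av{\sigma(U,F)^{-1}}{\qq,Q}+\av{\sigma(V,F)^{-1}}{\pp,Q}\le C_0K,
\end{equation}
where $C_0$ is independent of $F$ and $Q$.

Fix $r\in\{1,\dots,m\}$, put $d_r:=\min\{d,r\}$, and let $F$ be a random
$d_r$-dimensional subspace of $E_r$. Define
$$
g_1(y):=\left\{\E\left[\sigma(U(y),F)^{-p'(y)}\right]\right\}^{\frac1{p'(y)}}
\quad\text{and}\quad
g_2(y):=\left\{\E\left[\sigma(V(y),F)^{-p(y)}\right]\right\}^{\frac1{p(y)}}.
$$
By \eqref{test}, for each $F$,
$$
\int_Q\left[\frac{\sigma(U(y),F)^{-1}}{C_0K\|\one_Q\|_{L^\qq}}\right]^{p'(y)}dy\le1.
$$
Taking the expectation and using Tonelli's theorem, we obtain
$\av{g_1}{\qq,Q}\le C_0K$. In the same way, $\av{g_2}{\pp,Q}\le C_0K$. These
estimates, \eqref{size}, and Lemma \ref{var} yield
$$
\fint_Q\left(\|U\|+\|V\|+\frac{g_1+g_2}K\right)\le M
$$
for some $M\ge1$ independent of $W$, $K$, and $Q$. Choose a point $y\in Q$ at
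which $W(y)$ is positive definite and the integrand is at most $M$.

Take $k_1,k_2$ as in \eqref{kk} for this $y$, and let $j_i:=\min\{k_i,r\}$.
Then $j_1+j_2>r$ and $0\le j_i-d_r\le k_i-d$. Put $\nu:=\kappa(j_1-d_r)$ and
$q:=\max\{1,\nu\}$. Since $q\le p'(y)$, Jensen's inequality gives
$\E[\sigma(U(y),F)^{-q}]\le(MK)^q$. Lemma \ref{average}, applied to the
restriction of $U(y)$ to $E_r$, now implies that
$$
s_{j_1}\left(U(y)|_{E_r}\right)\ge\varepsilon:=\exp(-CK^P).
$$
The constant is uniform because $(\nu,q)$ takes only finitely many values. The
same argument gives $s_{j_2}(V(y)|_{E_r})\ge\varepsilon$. If $p$ is constant
and the inequalities in \eqref{kk} are strict, we use instead $q:=p'$ for $U$
and $q:=p$ for $V$. Then only the first case of Lemma \ref{average} occurs, and
we may take $\varepsilon:=K^{-C}$.

Thus there are subspaces $X,Y\subset E_r$, of dimensions $j_1$ and $j_2$, to
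which Lemma \ref{gap} applies. We conclude that
$$
1+b_r\le2M^2\varepsilon^{-2}(1+b_{r+1})\quad\text{for any }r\in\{1,\dots,m\}.
$$
Since $b_{m+1}=0$, it follows that $b_1\le(2M^2\varepsilon^{-2})^m$. This proves
Proposition \ref{upper}.
\end{proof}

\begin{remark}
For constant $p$, this proof uses one cube at a time and no reverse H\"older
inequality. Proposition \ref{upper} therefore remains true if the cubes are
replaced by any family of sets of positive finite measure in a measure space.
\end{remark}

\subsection{Counterexamples}\label{s32}

Our examples are block triangular weights whose off-diagonal block runs through
a cube of matrices. Triangular weights have been used for other lower bounds,
for instance in \cite{gptv04,byy26}. To parametrize the block by $\R^n$, we use
a Peano curve: for any $N\in\mathbb N$, there is a measure-preserving map
$\gamma:[0,1]\to[0,1]^N$ which is H\"older continuous of order $1/N$; see
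Milne \cite{m80}.

\begin{lemma}\label{curve}
For any $N\in\mathbb N$, there is a continuous map
$\Gamma:\R^n\setminus\{0\}\to[0,1]^N$ with the following properties, in which
$g$ denotes any non-negative Borel function.
\begin{itemize}
\item[\rm(i)] If $Q$ is a cube centered at the origin, then
$\fint_Qg\circ\Gamma\sim\int_{[0,1]^N}g$.
\item[\rm(ii)] For any cube $Q$, there is a cube $R\subset\R^N$ such that
$\ell(R)\lesssim1$, $\Gamma(Q\setminus\{0\})\subset R$, and
$\fint_Qg\circ\Gamma\lesssim\fint_Rg$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $\gamma$ to an even function of period $2$, and let
$\Gamma(x):=\gamma(\log|x|_\infty)$. Put $t_Q:=\sup_Q|x|_\infty$. If $Q$ is
centered at the origin, then
$$
\fint_Qg\circ\Gamma=n\int_{-\infty}^{\log t_Q}g(\gamma(t))e^{n(t-\log t_Q)}\,dt.
$$
Splitting the integral at the integers gives (i).

Let $Q$ be arbitrary and $\ell:=\ell(Q)$. If $t_Q\le2\ell$, then (ii) holds with
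$R:=[0,1]^N$, by (i) applied to $[-t_Q,t_Q]^n$. If $t_Q>2\ell$, then
$\log|x|_\infty$ belongs to $I:=[\log(t_Q-\ell),\log t_Q]$ for any $x\in Q$.
Here $|I|\sim\ell/t_Q$ and $|I|<1$. We split $Q$ according to the coordinate at
which $|x|_\infty$ is attained and to its sign, and obtain
$$
\fint_Qg\circ\Gamma\le\frac{2n}\ell\int_{t_Q-\ell}^{t_Q}g(\gamma(\log t))\,dt
\lesssim\fint_Ig\circ\gamma.
$$
By the H\"older continuity, $\gamma(I)$ lies in a cube $R$ with $|R|\sim|I|$.
Since $\gamma$ preserves measure on each interval $[j,j+1]$, $j\in\mathbb Z$,
we have $\int_Ig\circ\gamma\le2\int_Rg$. This proves (ii).
\end{proof}

Let $m=k_1+k_2$ with $k_1,k_2\ge1$, and write vectors as
$z=(z',z'')\in\F^{k_1}\times\F^{k_2}$. We identify $\F^{k_1\times k_2}$ with
$\R^{\kappa k_1k_2}$. For a subspace $F\subset\F^m$ and
$Z\in\F^{k_1\times k_2}$, let
$$
\tau_F(Z):=\inf\left\{|z'+Zz''|:\ z\in F,\ |z''|=1\right\},
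$$
where $\inf\emptyset:=\infty$. The next proof uses the familiar comparison of
the least singular value with the distance of one column from the span of the
others; see, for instance, \cite{rv08}.

\begin{lemma}\label{small}
Let $\dim F=d\le k_1$. For any cube $R\subset\F^{k_1\times k_2}$ and any $t>0$,
$$
|\{Z\in R:\ \tau_F(Z)<t\ell(R)\}|\lesssim t^{\kappa(k_1-d+1)}|R|,
$$
with a constant independent of $F$, $R$, and $t$.
\end{lemma}

\begin{proof}
We may assume that $t\le1$. Choose a basis $z_1,\dots,z_d$ of $F$ and an integer
$j$ such that $z_1'',\dots,z_j''$ are orthonormal and $z_i''=0$ for $i>j$. Let
$c_i(Z):=z_i'+Zz_i''$. If $z=\sum_ia_iz_i$ and $|z''|=1$, then
$|a_i|\ge d^{-1/2}$ for some $i\le j$. Hence
$$
\tau_F(Z)\ge d^{-\frac12}\min_{i\le j}
\dist\left(c_i(Z),\operatorname{span}\{c_h(Z):\ h\ne i\}\right).
$$
Complete $z_1'',\dots,z_j''$ to an orthonormal basis of $\F^{k_2}$, and use the
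images of the basis vectors under $Z$ as coordinates. Then $R$ lies in a
product of balls in $\F^{k_1}$ with radii comparable to $\ell(R)$. Fix $i\le j$
and all coordinates except $Zz_i''$. The above span is then fixed and has
dimension at most $d-1$. Therefore the distance is less than
$\sqrt d\,t\ell(R)$ on a proportion $\lesssim t^{\kappa(k_1-d+1)}$ of the $i$th
ball. Fubini's theorem and summation over $i$ complete the proof.
\end{proof}

Let $\Gamma$ be as in Lemma \ref{curve}, with values in $\F^{k_1\times k_2}$.
For a measurable $\lambda:\R^n\to[1,\infty)$, define
\begin{equation}\label{weight}
L(x)z:=\left(\lambda(x)[z'+\Gamma(x)z''],\ z''\right)
\quad\text{and}\quad W_\lambda:=(L^*L)^{\frac12}.
\end{equation}
Put $\nu_i:=\kappa(k_i-d+1)$ for $i\in\{1,2\}$, and
$\phi_Q:=\lambda/\inf_Q\lambda$.

\begin{lemma}\label{example}
\begin{itemize}
\item[\rm(i)] Let $k_1\ge d$. For any cube $Q$ and any $d$-dimensional subspace
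$F$, there is a function $G$ on $Q$ such that $1\le G\le2\lambda$,
$$
\mathcal K_{W_\lambda,F}(x,y)\lesssim\phi_Q(x)\phi_Q(y)G(y)
\quad\text{for almost all }x,y\in Q,
$$
and $|\{G>t\}|\lesssim t^{-\nu_1}|Q|$ for any $t\ge1$. If $k_2\ge d$, the same
is true for $W_\lambda^{-1}$, with $\nu_2$ in place of $\nu_1$.
\item[\rm(ii)] There is a function $g:\R^n\to\F^m$ with $|W_\lambda g|=1$ almost
everywhere such that, for any $\alpha>0$, any cube $Q$ centered at the origin,
and almost every $x\in Q$,
$$
\av{|W_\lambda(x)g(\cdot)|}{\alpha,Q}\gtrsim\inf_Q\lambda.
$$
In particular, $[W_\lambda]_\pp\gtrsim\inf_Q\lambda$ for any such $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $|W_\lambda z|=|Lz|$. Let $R$ be as in Lemma \ref{curve}(ii) and
$\rho:=\ell(R)\lesssim1$. For $x,y\in Q$ and $z\in F$,
$$
|L(x)z|\lesssim\max\left\{1,\frac{\lambda(x)}{\lambda(y)}\right\}
\left[|L(y)z|+\rho\lambda(y)|z''|\right].
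$$
If $z''\ne0$, then also
$|L(y)z|\ge|z''|\max\{1,\lambda(y)\tau_F(\Gamma(y))\}$. Hence the estimate for
the kernel holds with
$$
G:=1+\min\left\{\lambda,\ \frac\rho{\tau_F\circ\Gamma}\right\}.
$$
The bound for its level sets follows from Lemmas \ref{curve}(ii) and
\ref{small}. For the inverse weight,
$$
|W_\lambda^{-1}z|=|(L^*)^{-1}z|
=\lambda^{-1}\left|\left(\lambda[z''-\Gamma^*z'],\ z'\right)\right|.
$$
Apart from the factor $\lambda^{-1}$, this has the same form as before, with the
blocks interchanged and $\Gamma$ replaced by $-\Gamma^*$. The extra factor turns
$\max\{1,\lambda(x)/\lambda(y)\}$ into $\max\{1,\lambda(y)/\lambda(x)\}$, which
is at most $\phi_Q(y)$. This proves (i).

For (ii), fix a unit vector $e\in\F^{k_2}$ and let $g:=(-\Gamma e,e)$. Then
$|W_\lambda g|=1$ and
$$
\|W_\lambda(x)W_\lambda^{-1}(y)\|\ge|W_\lambda(x)g(y)|
\ge\lambda(x)|[\Gamma(x)-\Gamma(y)]e|.
$$
By Lemma \ref{curve}(i), the $L^\alpha$ average in $y$ of the last factor is
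bounded below by a positive constant independent of $x$ and $Q$. The final
assertion follows from the case $\alpha=1$ and Lemma \ref{var}.
\end{proof}

We use two choices of $\lambda$. One is a large constant. The other is
\begin{equation}\label{lambda}
\lambda(x):=\log\left(e+|x|_\infty^{-1}\right),
\end{equation}
for which $\phi_Q(x)\le\min\{\lambda(x),1+\log(t_Q/|x|_\infty)\}$ on $Q$, with
$t_Q:=\sup_Q|x|_\infty$. Considering separately $t_Q\le2\ell(Q)$ and
$t_Q>2\ell(Q)$, we see that, for this choice,
\begin{equation}\label{moments}
\sup_Q\av{\phi_Q}{s,Q}<\infty\quad\text{for any }s\in(0,\infty).
\end{equation}

We are ready to prove the two theorems of this section.

\begin{proof}[Proof of Theorem \ref{main}]
If (ii) holds, then \eqref{kk} is satisfied by
$k_1:=d+\lfloor p'(y)/\kappa\rfloor$ and $k_2:=d+\lfloor p(y)/\kappa\rfloor$.
Thus (i) follows from Proposition \ref{upper}.

Conversely, suppose that \eqref{crit} fails at some point, which we may take to
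be the origin. Let $k_1:=d+\lfloor p'(0)/\kappa\rfloor$ and $k_2:=m-k_1$. Then
$k_1,k_2\ge d$, $\nu_1>p'(0)$, and $\nu_2>p(0)$. By continuity, there are
$s_1<\nu_1$, $s_2<\nu_2$, and a cube $Q_0$ centered at the origin such that
$\qq\le s_1$ and $\pp\le s_2$ on $Q_0$. Let $W:=W_\lambda$ with $\lambda$ as in
\eqref{lambda}. Shrinking $Q$ in Lemma \ref{example}(ii), we find that
$W\notin\A_\pp$. It remains to prove that $\mathcal T_d(W)<\infty$.

We first claim that, for any cube $Q$ and any $H\ge0$,
\begin{equation}\label{local}
H\lesssim\lambda^2\ \text{on }Q\quad\text{and}\quad\av H{s_2,Q}\lesssim1
\quad\Longrightarrow\quad\av H{\pp,Q}\lesssim1.
\end{equation}
Here the constants may also depend on $Q_0$. Since $\lambda$ is bounded outside
$Q_0$, only $H\one_{Q\cap Q_0}$ needs to be estimated. If $|Q|\ge1$, its norm is
$\lesssim\|\lambda^2\one_{Q_0}\|_{L^\pp}\lesssim1\le\|\one_Q\|_{L^\pp}$. If
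$|Q|<1$, then Lemma \ref{var} gives
$$
\int_{Q\cap Q_0}\left[\frac{H(x)}{\|\one_Q\|_{L^\pp}}\right]^{p(x)}dx
\lesssim\fint_Q(1+H)^{s_2}\lesssim1.
$$
This proves \eqref{local}. The same implication holds for $\qq$ and $s_1$.

Now let $Q$, $F$, and $G$ be as in Lemma \ref{example}(i). Since $s_1<\nu_1$,
H\"older's inequality and \eqref{moments} give $\av{\phi_QG}{s_1,Q}\lesssim1$.
By \eqref{moments} and \eqref{local}, we conclude that
$\av{\phi_Q}{\pp,Q}\av{\phi_QG}{\qq,Q}\lesssim1$, uniformly in $Q$ and $F$. Hence
$[W]^{(d)}_\pp<\infty$. Using $s_2<\nu_2$ instead, we obtain
$[W^{-1}]^{(d)}_\qq<\infty$. The proof of Theorem \ref{main} is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
For (i), apply Proposition \ref{upper} with $k_1:=d+\lceil a\rceil-1$ and
$k_2:=d+\lceil b\rceil-1$. The upper bound in (ii) follows from the same
proposition with $k_1:=d+\lfloor a\rfloor$ and $k_2:=d+\lfloor b\rfloor$.

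For the lower bound, we may assume that $p\ge2$, by Lemma \ref{red}(iii). The
range in (ii) is nonempty only if $a$ or $b$ is an integer. If $p>2$, then
$p'\in(1,2)$ and $a$ is not an integer, while $a=b$ if $p=2$. So $b$ is an
integer. Let $k_2:=d-1+b$ and $k_1:=m-k_2\ge d-1+\lceil a\rceil$. Then
$\nu_2=p$ and $\nu_1\ge p'$, and $\nu_1=p'$ is possible only if $p=2$.

Take a constant $\lambda\ge2$ in \eqref{weight}, so that $\phi_Q=1$. The two
functions $G$ of Lemma \ref{example}(i) satisfy
$$
\fint_QG^s\lesssim1+\int_1^{2\lambda}t^{s-1-\nu}\,dt,
$$
where $(s,\nu)=(p',\nu_1)$ for $W_\lambda$ and $(s,\nu)=(p,\nu_2)$ for
$W_\lambda^{-1}$. Therefore $\mathcal T_d(W_\lambda)\le C(\log\lambda)^{1/p}$.
On the other hand, $[W_\lambda]_p\gtrsim\lambda$ by Lemma \ref{example}(ii).
Choosing $\log\lambda:=(K/C)^p$ proves the lower bound.
\end{proof}

\section{Boundedness of Maximal and Singular Integral Operators}\label{s4}

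In this section, we first ask what a test on $W$ alone implies. For
$\alpha\in(0,\infty)$, the \emph{$\alpha$-convexification maximal operator} of
\cite{yyz} is
$$
\mathcal M_W^{(\alpha)}f(x):=\sup_{Q\ni x}
\left[\fint_Q|W(x)W^{-1}(y)f(y)|^\alpha\,dy\right]^{\frac1\alpha}.
$$
It increases with $\alpha$, and $\mathcal M_W^{(1)}$ is the Christ--Goldberg
maximal operator.

\begin{theorem}\label{alpha}
Let $p\in(1,\infty)$, $1\le d<m$, and
$$
\alpha_*:=1-\frac{\kappa(m-d)}{p'}.
$$
\begin{itemize}
\item[\rm(i)] If $\alpha_*\ge0$ and $[W]^{(d)}_p<\infty$, then
$\mathcal M_W^{(\alpha)}$ is bounded on $L^p$ for some $\alpha>\alpha_*$, which
may depend on $W$.
\item[\rm(ii)] If $\alpha>\alpha_*\ge0$, then there is a weight $W$ with
$[W]^{(d)}_p<\infty$ for which $\mathcal M_W^{(\alpha)}$ is unbounded on $L^p$.
\item[\rm(iii)] If $\alpha_*<0$, then there is a weight $W$ with
$[W]^{(d)}_p<\infty$ for which $\mathcal M_W^{(\alpha)}$ is unbounded on $L^p$
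for every $\alpha>0$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Theorem 2.22]{yyz}, $\mathcal M_W^{(\alpha)}$ is shown to be bounded for
some small $\alpha$ whenever $W\in\A_{p,\infty}$. Theorem \ref{alpha} computes an
admissible $\alpha$ from low-dimensional data. For real $2\times2$ weights with
$|Wz|^2\in A_2$ uniformly in $z$, the value $\alpha=1/2$ always works and no
larger value does. By \eqref{u} below, Jensen's inequality, and (iii), the
condition $[W]^{(d)}_p<\infty$ implies $W\in\A_{p,\infty}$ exactly when
$m\le d+\lfloor p'/\kappa\rfloor$.
\end{remark}

The following lemma is the stopping time argument of \cite[Lemma 2.29]{yyz},
with the exponents kept explicit.

\begin{lemma}\label{sparse}
Let $p\in(1,\infty)$, $u\in(0,\infty)$, and $\|W\|\in L^p_{\rm loc}$. Suppose that
\begin{equation}\label{u}
\sup_Q\av{\|A_QW^{-1}\|}{u,Q}<\infty.
\end{equation}
Then $\mathcal M_W^{(\alpha)}$ is bounded on $L^p$ whenever
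$\frac1\alpha>\frac1p+\frac1u$.
\end{lemma}

\begin{proof}
Every cube lies in a cube of comparable size from one of finitely many dyadic
grids. By this and monotone convergence, it suffices to bound the operator
$\mathcal M_0$ in which only the dyadic subcubes of a fixed cube $Q_0$ are used,
for $f\in L^p$ supported in $Q_0$, with a constant independent of $Q_0$.

Define $s<p$ by $\frac1s=\frac1\alpha-\frac1u$. By H\"older's inequality and
\eqref{u}, $\av{|A_QW^{-1}f|}{\alpha,Q}\lesssim\av f{s,Q}$. The children of a
cube $Q$ are the maximal dyadic subcubes $Q'$ of $Q$ such that
$$
\fint_{Q'}|A_QW^{-1}f|^\alpha>2\fint_Q|A_QW^{-1}f|^\alpha.
$$
They cover at most half of $Q$. Let $\mathscr S$ consist of $Q_0$ and all its
descendants under this rule. If $Q'\subset Q_0$ is dyadic and $Q$ is the
smallest member of $\mathscr S$ containing $Q'$, then, for $x\in Q'$,
$$
\av{|W(x)W^{-1}f|}{\alpha,Q'}
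\le2^{\frac1\alpha}\|W(x)A_Q^{-1}\|\av{|A_QW^{-1}f|}{\alpha,Q}
\lesssim\|W(x)A_Q^{-1}\|\av f{s,Q}.
$$
By Lemma \ref{red}(i), $\int_Q\|WA_Q^{-1}\|^p\lesssim|Q|$. The parts of the cubes
of $\mathscr S$ not covered by their children are pairwise disjoint. Hence
$$
\int_{Q_0}(\mathcal M_0f)^p\lesssim\sum_{Q\in\mathscr S}|Q|\av f{s,Q}^p
\le2\int_{Q_0}[\mathcal M(|f|^s)]^{\frac ps}\lesssim\int_{Q_0}|f|^p,
$$
where $\mathcal M$ is the Hardy--Littlewood maximal operator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alpha}]
Throughout the proof, $\nu:=\kappa(m-d)$.

(i) Here $\nu\le p'$, and the constants may depend on $[W]_p^{(d)}$. Let $F$ be a
$d$-dimensional subspace, $J:\F^d\to F$ an isometry, and
$W_F:=(J^*W^2J)^{1/2}$. Then $[W_F]_p=[W]_{p,F}\lesssim1$, so
$[W_F^{-1}]_{p'}\lesssim1$ by Lemma \ref{red}(iii). Therefore
$|W_F^{-1}v|^{p'}$ is a scalar $A_{p'}$ weight, uniformly in $F$ and $v\ne0$. By
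the classical reverse H\"older inequality (see \cite[Theorem 7.2.2]{g14}), there
is $q>p'$ such that $\av{|W_F^{-1}v|}{q,Q}\lesssim\av{|W_F^{-1}v|}{p',Q}$ for all
$F$, $v$, and $Q$. Moreover,
$$
\sup_{z\in F\setminus\{0\}}\frac{|A_Qz|}{|W(y)z|}=\|W_F^{-1}(y)J^*A_Q\|,
$$
and the right-hand side is comparable to the sum of the lengths of the columns.
Thus the averages in Lemma \ref{red}(ii) remain bounded when $p'$ is replaced
by $q$.

Fix $Q$ and let $U:=WA_Q^{-1}$. We have shown that
$\fint_Q\sigma(U,F)^{-q}\lesssim1$ for every $d$-dimensional $F$. Average this
over $F$, and apply Lemma \ref{average} with $k=r=m$ and $M:=\|U(y)\|$. This
gives
$$
\fint_Q\|U\|^{-\nu}\|U^{-1}\|^{q-\nu}\lesssim1.
$$
Since also $\fint_Q\|U\|^p\lesssim1$, H\"older's inequality yields \eqref{u} with
$u:=p(q-\nu)/(p+\nu)>0$. By Lemma \ref{sparse}, $\mathcal M_W^{(\alpha)}$ is
bounded for any
$$
0<\alpha<\left(\frac1p+\frac1u\right)^{-1}=\frac{p(q-\nu)}{p+q}.
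$$
The last expression is strictly increasing in $q$ and equals $\alpha_*$ at
$q=p'$. This proves (i).

(ii) Choose successively
$$
c\in(\alpha_*,\min\{\alpha,1\}),\qquad
\beta\in\left(1-c,\frac\nu{p'}\right),\qquad
\theta\in\left(1-\frac cp,\ \min\left\{1,\beta+\frac c{p'}\right\}\right).
$$
Each interval is nonempty, $\beta\in(0,1)$, and
\begin{equation}\label{par}
(1-\theta)p<c,\qquad(\theta-\beta)p'<c,\qquad\beta p'<\nu.
\end{equation}
Let $\mathfrak C\subset[0,1]$ be the symmetric Cantor set of dimension $1-c$.
Counting the intervals of its construction, we find that the
$t$-neighborhood of $\mathfrak C$ has measure $\gtrsim t^c$ in $[0,1]$ for
$t\le1$, and measure $\lesssim|I|(t/|I|)^c$ in any interval $I$ with $|I|\ge t$.
Hence
\begin{equation}\label{cantor}
\int_0^1\frac{ds}{\dist(s,\mathfrak C)^c}=\infty\quad\text{and}\quad
\sup_I\fint_I\left[\frac{|I|}{\dist(s,\mathfrak C)}\right]^\epsilon ds<\infty
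\quad\text{for }\epsilon\in[0,c).
\end{equation}
Take $\Gamma=(\zeta,\omega)$ as in Lemma \ref{curve}, with values in
$\F^{m-1}\times\R$, and put $\delta:=\dist(\omega,\mathfrak C)$. This function is
positive almost everywhere. For $z=(z',z'')\in\F^{m-1}\times\F$, let
$$
L(x)z:=\delta(x)^{\theta-1}\left(z'+\zeta(x)z'',\ \delta(x)z''\right)
\quad\text{and}\quad W:=(L^*L)^{\frac12}.
$$

Fix a cube $Q$ and a $d$-dimensional subspace $F$. Let $R=R'\times I$ be the cube
given by Lemma \ref{curve}(ii), and $\rho:=|I|$. For $x,y\in Q$ we have
$|\zeta(x)-\zeta(y)|+|\delta(x)-\delta(y)|\lesssim\rho$, and therefore
$$
\mathcal K_{W,F}(x,y)\lesssim\left[\frac{\delta(y)}{\delta(x)}\right]^{1-\theta}
\left[1+\frac\rho{\max\{\delta(y),\tau_F(\zeta(y))\}}\right].
$$
If $\dist(\cdot,\mathfrak C)$ exceeds $2\rho$ somewhere on $I$, then it is larger
than $\rho$ on $I$ and varies there by a factor of at most $2$. In this case the
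kernel is bounded. Otherwise $\delta\le2\rho$ on $Q$, and
$\max\{\delta,\tau_F\}\ge\delta^{1-\beta}\tau_F^\beta$ gives
$$
\mathcal K_{W,F}(x,y)\lesssim\left[\frac\rho{\delta(x)}\right]^{1-\theta}
\left\{1+\left[\frac\rho{\delta(y)}\right]^{\theta-\beta}
\left[\frac\rho{\tau_F(\zeta(y))}\right]^\beta\right\}.
$$
We transfer the averages over $Q$ to $R'\times I$ by Lemma \ref{curve}(ii), and
use Fubini's theorem. By \eqref{par}, \eqref{cantor}, and Lemma \ref{small} with
$k_1=m-1$ and $k_2=1$, the first factor has bounded $L^p$ average and the second
has bounded $L^{p'}$ average. Thus $[W]^{(d)}_p<\infty$.

Finally, let $g:=\one_{[-1,1]^n}\delta^{-c/\alpha}(-\zeta,1)$ and $f:=Wg$. Then
$|f|=\delta^{\theta-c/\alpha}$ on $[-1,1]^n$. Since
$(c/\alpha-\theta)p<(1-\theta)p<c$, we have $f\in L^p$. On the other hand,
$|W(x)g(y)|\ge\delta(x)^\theta\delta(y)^{-c/\alpha}$ for $y\in[-1,1]^n$. By Lemma
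\ref{curve}(i) and \eqref{cantor}, $\mathcal M_W^{(\alpha)}f=\infty$ almost
everywhere on $[-1,1]^n$. This proves (ii).

(iii) Take $W:=W_\lambda$ with $k_1:=m-1$, $k_2:=1$, and $\lambda$ as in
\eqref{lambda}. Then $\nu_1=\nu>p'$, so Lemma \ref{example}(i), \eqref{moments},
and H\"older's inequality give $[W]_p^{(d)}<\infty$. Let $g$ be as in Lemma
\ref{example}(ii), $Q$ a cube centered at the origin, and $f:=\one_QWg$. Then
$|f|=\one_Q$, while $\mathcal M_W^{(\alpha)}f\gtrsim\inf_Q\lambda$ on $Q$.
Letting $\ell(Q)\to0$ proves (iii), and hence Theorem \ref{alpha}.
\end{proof}

We end with the resulting scalar criterion for singular integrals.

\begin{corollary}\label{cz}
Let $\pp\in\mathcal P^{\log}$ and suppose that \eqref{crit} holds everywhere with
$d=1$. Let $W$ be an $m\times m$ matrix weight with $\|W\|\in L^1_{\rm loc}$ and
$\|W^{-1}\|\in L^\qq_{\rm loc}$. Then the following statements are equivalent.
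\begin{itemize}
\item[\rm(i)] $|Wz|\in\A_\pp$ and $|W^{-1}z|\in\A_\qq$, uniformly in $z\ne0$.
\item[\rm(ii)] $\mathcal M_W^{(1)}$ is bounded on $L^\pp$.
\item[\rm(iii)] Every Calder\'on--Zygmund operator, acting componentwise, is
bounded with respect to the norm $\|\,|Wf|\,\|_{L^\pp}$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{red}(iii), (i) is equivalent to
$W\in\A_\pp$. Under the stated hypotheses on $\pp$ and $W$, Nieraeth and Penrod
\cite[Theorem A]{np25} proved that $W\in\A_\pp$ is equivalent to each of (ii)
and (iii).
\end{proof}

\end{document}
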